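\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uu}{\underline u}
\newcommand{\uv}{\underline v}
\newcommand{\ut}{\underline t}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Min}{\mathit{Min}}
\newcommand{\SInv}{\mathsf{SInv}}
\newcommand{\CC}{\mathsf{ChooseCover}}

\title{Invariant Synthesis for Array-based Systems by Projection:\\
A Short Proof of Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

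\begin{document}
\maketitle

\begin{abstract}
Backward reachability may diverge on an array-based system even when a
universally quantified invariant proves the system safe. Ghilardi and
Ranise showed that, for locally finite theories, replacing each
pre-image by a suitable \emph{cover} always removes this defect.

We give a short, self-contained proof of their theorem under the same
hypotheses. If the invariant has $m$ quantifiers, every state that
violates it does so at some $m$ indexes. We obtain a cover by keeping
the part of the state generated by these indexes and forgetting the
rest. The search then stops, because only finitely many things can be
said about $m$ indexes. The same construction proves the companion
theorem on sub-reachable configurations.
\end{abstract}

\section{Introduction}

A standard way to prove an infinite state system safe is to start from
the unsafe states and take pre-images until no new state appears. For
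well-structured systems this process always stops~\cite{ACJT}. For other
systems it may run forever, although a larger set of states, still
closed under pre-images and still free of initial states, has a very
short description. One therefore enlarges the pre-images along the way,
and asks whether a given repertoire of enlargements is enough to find
such a set whenever there is one.

\subsection{Array-based systems and invariant synthesis}

In an array-based system~\cite{GNRZ}, a state is a function from
indexes to data, and both are described by first-order theories. Unsafe
states and their pre-images are given by existential formulae,
invariants by universal ones. The procedure $\SInv$ of Ghilardi and
Ranise~\cite{GR09,GR} may replace each pre-image by a \emph{cover}: a
weaker formula whose minimal models embed in minimal models of the
pre-image. Their main result~\cite[Theorem~5.18]{GR} says that, for
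locally finite theories, some choice of covers leads to a safety
invariant whenever one exists.

Their proof fixes an invariant $\neg H$ and works with a basis of
minimal models of $H$. It builds an auxiliary chain of formulae,
selecting at each stage a minimal part of that basis which accounts for
the current pre-image. An induction along the chain shows that all
selected configurations are \emph{sub-reachable} from the unsafe
states~\cite[Theorem~5.10]{GR}. A further argument deduces from the
minimality of the selections that they are covers, and the chain is
then turned into a run of $\SInv$.

\subsection{Completeness by projection}

We too steer the search by a fixed invariant $\neg H$, but we never
analyse the minimal models of $H$. Write $H=\exists\ux\,h(\ux)$ and let
$L$ be a formula entailing $H$. Each minimal model of $L$ contains a
tuple satisfying $h$; we \emph{project} the model onto the part
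generated by that tuple. Three observations then make up the proof.
\begin{enumerate}[(i)]
\item The projections form a cover of $L$, since they are cut out of
  its minimal models.
\item They still satisfy $H$, so the search never meets an initial
  state.
\item They are described with the fixed variables $\ux$, so there are
  only finitely many of them.
\end{enumerate}
The argument applies directly to the run of $\SInv$. It needs no basis
for $H$, no minimal selections, no auxiliary chain and no notion of
sub-reachability. The theorem on sub-reachability follows separately,
from a single projection and without induction.

\subsection*{How to read the paper}

Sections~\ref{sec:prelim} and~\ref{sec:back} recall the setting
of~\cite{GR} and prove the elementary model theory that we need
(Lemma~\ref{lem:types}). A reader who knows this setting can go straight
to Section~\ref{subsec:synth}, which contains the completeness proof.
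Section~\ref{subsec:subreach} treats sub-reachability, and
Section~\ref{sec:disc} discusses earlier work. The Appendix shows that
every step is effective and that our covers also meet the symbolic
definition of~\cite{GR}; the main proof does not depend on it. No result
of~\cite{GR} is assumed.

\section{Formal Preliminaries}
\label{sec:prelim}

A \emph{theory} is a signature, containing equality, together with a
class of non-empty structures called its \emph{models}. It is
\emph{locally finite} if its signature is finite and, for each finite
tuple of variables, there is a finite list of \emph{representative
terms} such that every term in those variables equals one of them in all
models. The list, and the representative of a term, must be computable.
An \emph{embedding} is an injective map that commutes with the function
symbols and preserves and reflects the predicates.

We fix a theory $T_I$ of indexes and a theory $T_E$ of data, with
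disjoint sorts and signatures. Our hypotheses are those
of~\cite[Theorem~5.18]{GR}.

\begin{assumption}
Both $T_I$ and $T_E$ are locally finite and have a decidable
quantifier-free satisfiability problem. Every substructure of a model of
$T_I$ is a model of $T_I$.
\end{assumption}

A \emph{state} $s$ consists of a model $s_I$ of $T_I$, a model of $T_E$,
and an arbitrary function, also written $s$, from the first to the
second. We write $s_E$ for the data substructure generated by the image
of this function. Formulae refer to the function through an array
variable $a$ and \emph{reads} $a[t]$, where $t$ is an index term.
Satisfiability, entailment ($\models$) and equivalence always refer to
the class of all states, that is, to the theory called $A_I^E$
in~\cite{GR}.

The letters $\ux,\uy$ denote non-empty finite tuples of index variables,
and $\uu,\uv$ denote non-empty finite tuples of indexes. An \emph{open
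formula} $\theta(\ux)$ is a quantifier-free formula built from $\ux$,
the symbols of the two theories, and reads of $a$. An
\emph{$\exists^I$-formula} has the form $\exists\ux\,\theta(\ux)$ and a
\emph{$\forall^I$-formula} has the form $\forall\ux\,\theta(\ux)$, with
$\theta$ open.\footnote{In~\cite{GR} only variables occur inside reads.
This makes no difference, since a compound index term can be named by
one more quantified variable.} A finite disjunction of
$\exists^I$-formulae, including the empty disjunction $\bot$, is
equivalent to an $\exists^I$-formula and will be treated as one.

\section{Backward Reachability}
\label{sec:back}

\subsection{Array-based Systems}

An \emph{array-based system} is given by a $\forall^I$-formula $I$,
describing the initial states, and a transition formula $\tau(a,a')$,
which is a finite disjunction of formulae
\[
  \exists\ux\,\bigl(g(\ux)\wedge
     \forall j\; a'[j]=F(\ux,a[\ux],j,a[j])\bigr).
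\]
Here $g$ is open, and $F$ is defined by finitely many exhaustive and
exclusive quantifier-free cases, with a term as the value in each case.
We fix such a system and an $\exists^I$-formula $U$ describing the
unsafe states.

The \emph{pre-image} of $K$ is
$\Pre(K):=\exists a'\,(\tau(a,a')\wedge K(a'))$. The operator $\Pre$
preserves entailment and distributes over disjunctions. It also maps
$\exists^I$-formulae to $\exists^I$-formulae, effectively and up to
equivalence: for each disjunct of $\tau$, substitute the corresponding
value of $F$ for every read of $a'$ in $K(a')$, and expand the case
distinctions.

\subsection{Configurations}

A \emph{configuration} is a state with finitely many indexes. For
configurations $s,t$ we write $s\le t$ if there are embeddings
$\mu:s_I\to t_I$ and $\nu:s_E\to t_E$ with $t\circ\mu=\nu\circ s$. This
is a pre-order. We write $\up X$ for the class of configurations above
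some member of $X$, and $\sem K$ for the class of configurations
satisfying $K$.

Let $\uu$ be a tuple of indexes of a state $s$. The \emph{projection}
$s|\uu$ is obtained by restricting $s$ to the substructure of $s_I$
generated by $\uu$, leaving the data model unchanged. By the hypotheses
on $T_I$ it is a configuration. An open formula has the same truth value
in $s|\uu$ as in $s$ at every tuple of the former. If $s$ is itself a
configuration, then $s|\uu\le s$.

Up to equivalence there are finitely many open atoms in given variables
$\ux$. Indeed, index terms reduce to representatives $t_1,\dots,t_r$,
data terms reduce to representatives in $a[t_1],\dots,a[t_r]$, and there
are finitely many predicates. Fix a list of these atoms. An
\emph{$\ux$-type} is a satisfiable conjunction obtained by choosing,
for each atom of the list, either the atom or its negation. Thus there
are finitely many $\ux$-types, each tuple of the right length has
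exactly one, and each open formula $\theta(\ux)$ is equivalent to a
disjunction of them. An \emph{$\ux$-cube} is a formula $\exists\ux\,p$
where $p$ is an $\ux$-type.

The next lemma is a form of Robinson's method of diagrams~\cite{CK};
compare~\cite[Section~4]{GR}.

\begin{lemma}\label{lem:types}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item If $\uu$ has type $p$ in a state $s$, then
  $\sem{\exists\ux\,p}=\up\{s|\uu\}$.
\item For $\exists^I$-formulae $K,L$, we have $K\models L$ iff
  $\sem K\subseteq\sem L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $c=s|\uu$. If $c\le t$ via $\mu,\nu$, these maps carry the value
of each term at $\uu$ to its value at $\mu(\uu)$. As they are
embeddings, $\mu(\uu)$ has type $p$ in $t$. Conversely, let $\uv$ have
type $p$ in a configuration $t$. Every element of $c_I$ or $c_E$ is the
value of a term at $\uu$. Send it to the value of the same term at
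$\uv$, which lies in $t_I$ or $t_E$. Since $\uu$ and $\uv$ satisfy the
same atoms, the two maps are well defined and injective, and they
preserve and reflect predicates. By construction they commute with
function symbols and reads. Hence $c\le t$.

(ii) One direction is trivial. For the other, suppose that a state $s$
satisfies $K$ at the tuple $\uu$ and does not satisfy $L$. Then $s|\uu$
satisfies $K$, and it does not satisfy $L$ because $L$ is existential.
\end{proof}

Letting $\uu$ list all the indexes of a configuration $c$, we get a cube
$K_c$ with $\sem{K_c}=\up\{c\}$; by (ii) this determines $K_c$ up to
equivalence. Moreover, every $\exists^I$-formula $L$ is equivalent to a
finite disjunction of cubes, so $\sem L=\up X$ for some finite set $X$.
An inclusion-minimal such $X$ is a \emph{basis} of $L$. For $s$ in a
basis $X$ of $L$,
\begin{equation}\label{eq:basis}
  t\in\sem L\ \text{ and }\ t\le s\quad\text{imply}\quad s\le t.
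\end{equation}
Indeed, $s'\le t\le s$ for some $s'\in X$, and $s'=s$ since otherwise
$s$ could be dropped from $X$.

\section{Invariants Search}

\subsection{Safety Invariants and Covers}

A \emph{safety invariant} for $U$ is a $\forall^I$-formula that holds in
the initial states, is preserved by $\tau$, and is inconsistent with
$U$. By contraposition, it is the negation of an $\exists^I$-formula $H$
such that
\begin{equation}\label{eq:inv}
  H\models\neg I,\qquad U\models H,\qquad \Pre(H)\models H.
\end{equation}

\begin{defi}[\cite{GR}]\label{def:cover}
For $\exists^I$-formulae $K,L$, write $K\le L$ if each member of a basis
of $K$ lies below a member of a basis of $L$. We say that $K$
\emph{covers} $L$ if $K\le L$ and $L\models K$.
\end{defi}

Every formula covers itself. The procedure of Figure~\ref{fig:sinv} has
as a parameter a function $\CC$ that maps each $\exists^I$-formula to
one of its covers. When this function is the identity, the procedure is
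plain backward reachability.

\begin{figure}[ht]
\centering
\begin{tabular}{rl}
 & \textbf{function} $\SInv(U)$\\
1 & \quad $P\gets\CC(U)$;\quad $B\gets\bot$\\
2 & \quad \textbf{while} $P\wedge\neg B$ is satisfiable \textbf{do}\\
3 & \qquad \textbf{if} $I\wedge P$ is satisfiable \textbf{then return}
    $\mathsf{failure}$\\
4 & \qquad $B\gets P\vee B$\\
5 & \qquad $P\gets\CC(\Pre(P))$\\
6 & \quad \textbf{return} $(\mathsf{success},\neg B)$
\end{tabular}
\caption{The synthesis procedure of Ghilardi and Ranise}
\label{fig:sinv}
\end{figure}

\subsection{Invariant Synthesis}
\label{subsec:synth}

Let $H=\exists\ux\,h(\ux)$ be an $\exists^I$-formula, and call a tuple
satisfying $h$ a \emph{witness}. For any class $X$ of configurations,
put
\[
  H_X\;:=\;\bigvee\{\,\exists\ux\,p \mid
     p\text{ is the type of a witness in some member of }X\,\}.
\]
This is a finite disjunction of $\ux$-cubes, however large $X$ and its
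members are.

\begin{lemma}[Projection]\label{lem:proj}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item $H_X\models H$.
\item $H_X$ is equivalent to $K_{c_1}\vee\dots\vee K_{c_k}$, where each
  $c_j$ lies below a member of $X$.
\item If an $\exists^I$-formula $L$ entails $H$ and $X$ contains a basis
  of $L$, then $L\models H_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The type of a witness entails $h$.

(ii) By Lemma~\ref{lem:types}, the disjunct given by a witness $\uu$ in
$s\in X$ is equivalent to $K_{s|\uu}$, and $s|\uu\le s$.

(iii) Each member of the basis satisfies $H$, so it contains a witness
and satisfies $H_X$. As $\sem{H_X}$ is upward closed, it contains
$\sem L$. Now apply Lemma~\ref{lem:types}(ii).
\end{proof}

We can now prove the main theorem, together with a bound on the length
of the run.

\begin{thm}[Ghilardi and Ranise]\label{thm:main}
A safety invariant for $U$ exists iff $\SInv$ returns one for some
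function $\CC$. More precisely:
\begin{enumerate}[{\rm (a)}]
\item for every $\CC$, a formula returned by $\SInv$ is a safety
  invariant for $U$;
\item if $\neg\exists\ux\,h(\ux)$ is a safety invariant for $U$ and $n$
  is the number of $\ux$-types entailing $h$, then for some $\CC$ the
  procedure succeeds after at most $n$ iterations.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Whenever line~2 is reached,
\[
  B\models\neg I,\qquad U\models B\vee P,\qquad \Pre(B)\models B\vee P.
\]
This holds after line~1 and is preserved by lines 3--5, because a
formula entails its covers and $\Pre$ distributes over disjunctions.
When the loop is left we have $P\models B$, so $B$
satisfies~\eqref{eq:inv}.

(b) Put $H=\exists\ux\,h(\ux)$. If $L\models H$, take a basis $X$ of $L$
and set
\[
  \CC(L):=H_X;
\]
otherwise set $\CC(L):=L$. We check that $H_X$ covers $L$. By
Lemma~\ref{lem:proj}(iii), $L\models H_X$. A member of a basis of $H_X$
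lies above one of the $c_j$ of Lemma~\ref{lem:proj}(ii), hence also
below it by~\eqref{eq:basis}, and so below a member of $X$.

Now run $\SInv$. We have $U\models H$, and $P\models H$ implies
$\Pre(P)\models H$. So, by Lemma~\ref{lem:proj}(i), every value of $P$
has the form $H_X$ and entails $H$. Since $H\models\neg I$, line~3 never
reports failure. Furthermore, $P$ and $B$ are always disjunctions of
some of the $n$ cubes $\exists\ux\,p$ with $p\models h$. The test in
line~2 is passed only if $P$ has a cube that $B$ lacks, and line~4 then
adds this cube to $B$. This happens at most $n$ times.
\end{proof}

\begin{example}
Let the models of $T_I$ be the loop-free directed graphs with a unary
predicate $G$, and let the data be $0$ and $1$. Initially all vertices
hold $0$. A transition copies a $1$ along an edge, and
$U:=\exists x\,(G(x)\wedge a[x]=1)$. Consider a path of $k$ edges in
which only the first vertex holds $1$ and only the last satisfies $G$.
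It needs $k$ steps to reach $U$, so plain backward reachability finds
new states at every iteration.

The formula $H:=\exists x\,(a[x]=1)$ satisfies~\eqref{eq:inv}. Its
witnesses have two types, according to whether $G$ holds, and the first
value of $P$ is the cube in which it does. A basis of $\Pre(U)$ contains
the path above with $k=1$. Projecting that path onto its first vertex
gives the other cube, and $\SInv$ returns $\forall x\,(a[x]=0)$ after two
iterations.
\end{example}

\subsection{Sub-reachability and Termination}
\label{subsec:subreach}

A \emph{predecessor} of a configuration $c$ is a member of a basis of
$\Pre(K_c)$. A configuration is \emph{sub-reachable from $U$} if it can
be obtained from a member of a basis of $U$ in finitely many steps, each
of which passes from a configuration to one of its predecessors or to a
configuration below it. The following is~\cite[Theorem~5.10]{GR}.

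\begin{thm}[Ghilardi and Ranise]\label{thm:sub}
If $U$ has a safety invariant, then it has one of the form
$\neg(K_{c_1}\vee\dots\vee K_{c_k})$ with $c_1,\dots,c_k$ sub-reachable
from $U$.
\end{thm}
\begin{proof}
Let $H$ satisfy~\eqref{eq:inv}, and apply Lemma~\ref{lem:proj} to the
class $X$ of \emph{all} sub-reachable configurations. The $c_j$ given by
(ii) belong to $X$, which is downward closed. Hence $X$ contains a basis
of each of $U,\Pre(K_{c_1}),\dots,\Pre(K_{c_k})$. These formulae entail
$H$ by (i) and~\eqref{eq:inv}, so they entail $H_X$ by (iii). Thus
$U\models H_X$ and $\Pre(H_X)\models H_X$. Finally,
$H_X\models H\models\neg I$.
\end{proof}

\begin{rem}
The termination criterion of~\cite{GNRZ}, restated
in~\cite[Theorem~4.6]{GR}, follows from Lemma~\ref{lem:types} by the
usual argument. It says that plain backward reachability stops on a safe
system iff $\mathcal B:=\bigcup_k\sem{\Pre^k(U)}$ equals $\up Y$ for a
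finite $Y$. Safety excludes failure in line~3. If the search stops, then
$\mathcal B=\sem B$, which has a basis. Conversely, a finite $Y$ with
$\up Y=\mathcal B$ is contained in $\sem B$ after finitely many
iterations. Then $\sem P\subseteq\mathcal B\subseteq\sem B$ and the loop
is left.
\end{rem}

\section{Discussion}
\label{sec:disc}

Over locally finite theories, backward search can diverge only because
pre-images keep acquiring quantifiers. An invariant indicates which
indexes may safely be forgotten, and the notion of cover permits
forgetting them. This is all that completeness requires. In particular,
the shape of $\tau$ was used only to ensure that $\Pre$ preserves
$\exists^I$-formulae.

\subsection{Related work}

The closest work is that of Ghilardi and Ranise~\cite{GR09,GR}, which
builds on~\cite{GNRZ}. Theorems~\ref{thm:main} and~\ref{thm:sub} and the
notions in their statements come from there. So does the plan of staying
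inside the complement of a fixed invariant while exhausting a finite
stock of configurations. Our contribution is to take the stock to be the
types of witnesses, and to read the cover off the formula being covered.
The cover property then holds by construction. Since $H_X$ makes sense
for an arbitrary class $X$, the same construction also gives
Theorem~\ref{thm:sub} in one step. Dropping index variables appears
in~\cite[Section~6.2]{GR} as a heuristic, called index abstraction; here
it serves as the proof.

Related ideas occur in the study of other procedures. Ball, Podelski and
Rajamani~\cite{BPR} consider backward iteration with a widening guided
by an oracle. Kaiser, Kroening and Wahl~\cite{KKW} explore states below
the backward reachable ones, and Conchon et al.~\cite{BRAB} use finite
instances to guide the enlargement of pre-images. Projection onto a
fixed number of processes underlies the view abstraction of Abdulla,
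Haziza and Hol\'{\i}k~\cite{AHH}. Diagrams are used to infer universal
invariants by Karbyshev et al.~\cite{KBIRS} and Padon et
al.~\cite{PISKS}. Peuter and Sofronie-Stokkermans~\cite{PS} prove
termination of a deterministic method for classes of formulae in which
only finitely many atoms in a fixed number of variables can be
generated. We know of no earlier simplification of the completeness
proof for $\SInv$.

\subsection{Future work}

As in~\cite{GR}, the successful function $\CC$ depends on an invariant
that is not known in advance. In our proof the invariant serves only to
point at tuples, and one witness in each member of a basis would do as
well as all of them. It would be interesting to identify classes of
systems for which such tuples can be predicted cheaply.

\appendix

\section{Complementary Proofs}

\subsection*{Effectiveness}

Parts (i) and (ii) below are known from~\cite{GNRZ}
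and~\cite[Proposition~5.15]{GR}; the proof of (i) is the standard one.

\begin{proposition}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item The tests of $\SInv$, and entailment between
  $\exists^I$-formulae, are decidable.
\item Up to equivalence, an $\exists^I$-formula $L$ has finitely many
  covers, and they can be computed.
\item Given $H$, the function $\CC$ of Theorem~\ref{thm:main}(b) is
  computable.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Each question concerns the satisfiability of a formula
$\exists\ux\,\forall\uy\,\theta(\ux,\uy)$ with $\theta$ open. This
formula is satisfiable iff the conjunction of the instances
$\theta(\ux,\ut)$ is, where $\ut$ ranges over tuples of representative
terms in $\ux$. Indeed, if $\uu$ satisfies all instances in $s$, then
$\forall\uy\,\theta(\uu,\uy)$ holds in $s|\uu$.

It remains to test a conjunction of open literals whose index terms are
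representatives. Try each partition of the representatives. Test in
$T_I$ the index literals, with the equalities and disequalities
prescribed by the partition. Test in $T_E$ the data literals, with each
$a[t]$ replaced by a variable attached to the block of $t$. Since every
function is an array, the conjunction is satisfiable iff both tests
succeed for some partition. In particular, types can be listed and
entailment between open formulae can be decided.

(ii) Represent a configuration $c$ by any cube equivalent to $K_c$. Then
$c\le d$ iff $K_d\models K_c$, which is decidable. To compute a basis of
$L=\exists\uy\,\lambda(\uy)$, expand $L$ into $\uy$-cubes and delete, one
at a time, any cube that entails another remaining one. It follows that
$K\le L$ and ``$K$ covers $L$'' are decidable.

Let $r$ be the number of representative index terms in $\uy$. The
members of a basis of $L$ have at most $r$ indexes, and so do the
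members of a basis of any $K\le L$. Listing their indexes, with
repetitions if needed, shows that $K$ is equivalent to a disjunction of
cubes in $r$ fixed variables. There are finitely many such disjunctions,
and we can test each of them.

(iii) Decide whether $L\models H$ and compute a basis $X$ of $L$. The
disjuncts of $H_X$ are the cubes $\exists\ux\,p$ such that $p\models h$
and $K_s\models\exists\ux\,p$ for some $s\in X$.
\end{proof}

\subsection*{The symbolic definition of covers}

In~\cite[Proposition~5.14]{GR} the relation $K\le L$ is also given a
symbolic form. For an open $\psi$, let $\Min(\psi)$ say of a tuple that
it satisfies $\psi$ and that, in the index substructure it generates,
every tuple satisfying $\psi$ generates that whole substructure. This is
expressible by an open formula, using representative terms. The symbolic
condition on $K=\exists\ux\,\phi(\ux)$ and $L$ is:
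\begin{quote}
$(*)$\quad $L$ is equivalent to some $\exists\ux\,\uy\;\psi(\ux,\uy)$
such that every open $\theta(\ux)$ entailed by $\Min(\psi)$ is entailed
by $\Min(\phi)$.
\end{quote}
It holds trivially when $K=L$, with $\psi=\phi$ and no variables $\uy$.
We check it directly for our other covers, so that
Theorem~\ref{thm:main} holds under either definition without appeal to
their equivalence.

\begin{proposition}
Let $X$ be a basis of $L$, and suppose that every tuple satisfying
$\phi(\ux)$ has the same type as a tuple in some member of $X$. Then
$K=\exists\ux\,\phi$ and $L$ satisfy $(*)$.
\end{proposition}

The hypothesis holds for $K=H_X$, with $\phi$ the disjunction of the
types defining $H_X$. It continues to hold if compound index terms are
named by additional variables.

\begin{proof}
Write $L=\exists\uy\,\lambda(\uy)$ with $\uy$ disjoint from $\ux$, and
put
\[
  \psi(\ux,\uy):=\lambda(\uy)\wedge
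     \bigwedge_{x\in\ux}\ \bigvee_{t} x=t(\uy),
\]
where $t$ ranges over the representative terms. Then $L$ is equivalent
to $\exists\ux\,\uy\;\psi$.

Let $s\in X$. If $\uv$ satisfies $\lambda$ in $s$, then $s\le s|\uv$
by~\eqref{eq:basis}, so $\uv$ generates the finite structure $s_I$.
Hence every tuple satisfying $\psi$ in $s$ generates $s_I$, and
$(\uu,\uv)$ satisfies $\Min(\psi)$ for every $\uu$ in $s$ and every such
$\uv$. Since some such $\uv$ exists, an open $\theta(\ux)$ entailed by
$\Min(\psi)$ holds at all tuples of all members of $X$. By the
hypothesis, $\theta$ is entailed by $\phi$, and therefore by
$\Min(\phi)$.
\end{proof}

\end{document}
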